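\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ml}{M^{\operatorname{loc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nb}[1]{\|#1\|_{\bullet}}

\begin{document}

\begin{center}
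{\LARGE On the minimax rate under adaptive designs,\\[1mm] for arbitrary constraints and losses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the minimax rate of linear regression with a parameter in a known set $K$, when each covariate may depend on the earlier responses and the eigenvalues of the Gram matrix lie in $[\lambda,\Lambda]$. Call a Euclidean ball of radius $\eps$ critical if
\[
\lambda\eps^2\le 1+\log M\big(\eps/\sqrt{\kappa},\,B(\theta,\eps)\cap K\big),\qquad \kappa=\Lambda/\lambda,
\]
where $M$ is the packing number. For every set $K$, every target and every metric loss, we show that the minimax error is the largest diameter, in the loss, of a critical ball. This holds up to constant factors in $\lambda$ and $\Lambda$, except for balls with $\lambda\eps^2\lesssim\log\kappa$, which need no exception when $\kappa$ is bounded. For convex $K$, bounded or not, we remove the exception. Once $\kappa$ exceeds an absolute constant, the minimax risk under every seminorm is, up to absolute constants, the squared modulus of continuity of $K$ at one critical radius, and a single estimator attains it for all seminorms. We deduce a nonparametric form of the Lai--Wei excitation condition, and show that with adaptively collected data, detecting a sparse vector or estimating one of its coordinates is as hard as estimating all of it.
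\end{abstract}

\section{Introduction}

We consider the model
\begin{equation}\label{model}
Y_i=\ip{x_i}{\mu}+\xi_i,\qquad i\in[N],
\end{equation}
where $\mu$ lies in a known set $K\subset\RR^n$ and the data are collected adaptively. That is, for some filtration $(\cF_i)$, the covariate $x_i$ is $\cF_{i-1}$-measurable, the noise $\xi_i$ is $\cF_i$-measurable, and $\EE[e^{a\xi_i}\mid\cF_{i-1}]\le e^{a^2/2}$ for all $a\in\RR$. Other noise levels are absorbed by rescaling the covariates. This is the usual model for data produced by bandit algorithms, feedback control and autoregressions. We call an experiment \emph{admissible} if $\mu\in K$ and, almost surely,
\begin{equation}\label{gram}
\lambda\II\preceq Q:=\sum_{i=1}^N x_ix_i^{\top}\preceq\Lambda\II .
\end{equation}
The number of rounds $N$ is arbitrary, and we put $\kappa=\Lambda/\lambda$.

The Gaussian sequence model is the case $N=n$, $x_i=e_i/\sigma$, with Gaussian noise and $\lambda=\Lambda=\sigma^{-2}$. For that model, convex $K$ and squared Euclidean loss, Neykov \cite{neykov} proved that the minimax rate is determined by the equation
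\begin{equation}\label{lecam}
\lambda\eps^2\asymp\sup_{\theta\in K}\log M\big(\eps/c,\,B(\theta,\eps)\cap K\big),
\end{equation}
in which $c$ is a large absolute constant. He asked what happens under other losses. With a fixed design the loss matters a great deal: linear functionals, detection and support recovery each have a theory of their own, and their rates are often far below the solution of \eqref{lecam}.

We show that under adaptive designs one equation settles all of these problems. It is \eqref{lecam} with $c$ replaced by $\sqrt\kappa$. Theorem \ref{thm:general} treats an arbitrary set and an arbitrary metric loss. It says that the parameter can be located within a ball that solves the equation, and that in the worst case nothing more can be learned about it. Theorem \ref{thm:convex} gives the exact rate for all convex sets and all seminorms, with constants that do not depend on $\kappa$.

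By \eqref{gram}, every direction is measured at least as precisely as in the sequence model with $\sigma^{-2}=\lambda$. The rate can nevertheless be polynomially slower, and it deteriorates as $\Lambda$ grows. On a Sobolev ellipsoid of smoothness $\alpha$, for instance, the minimax risk is $\Lambda^{1/(2\alpha+1)}/\lambda$, both for the whole vector and for its first coordinate.

The main step is the lower bound, Lemma \ref{lem:hide}. It constructs an admissible design under which a whole packing set is indistinguishable from one prescribed point. All our lower bounds use Gaussian noise and a deterministic design rule that is known to the statistician. All our upper bounds allow the rule to be unknown, and even to depend on $\mu$.

\subsection{Related Literature}

Local entropy as a measure of statistical difficulty goes back to Le Cam \cite{lecam} and Birg\'e \cite{birge}; see also Yang and Barron \cite{yb}. The characterization \eqref{lecam} is from \cite{neykov}, and we borrow from there the observation that the local entropy of a convex set is monotone. Prasadan and Neykov \cite{pn} extended it to star-shaped sets and corrupted samples. Donoho \cite{donoho} showed that for a fixed design the risk of a linear functional on a convex set is given by the modulus of continuity at $\lambda^{-1/2}$. In our result the modulus is evaluated at a larger radius, and it governs every seminorm.

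For adaptive designs, Lai and Wei \cite{lw} proved that least squares in $\RR^n$ is consistent when $\lambda\to\infty$ and $\log\Lambda=o(\lambda)$, and gave an example where it fails at the boundary of this condition. Abbasi-Yadkori, P\'al and Szepesv\'ari \cite{aps} gave finite-sample bounds in terms of a log-determinant. Lattimore \cite{lattimore} showed that the continuous-time versions of these bounds cannot be improved in general for linear and kernel regression. The closest result to ours is that of Khamaru, Deshpande, Lattimore, Mackey and Wainwright \cite{kdlmw}. For $K=\RR^n$ they proved that the minimax squared error of a single coordinate, normalized by the realized Gram matrix, can be of order $n\log N$. Better rates are available when adaptivity is restricted; see Lin et al.\ \cite{lin}, and Deshpande, Javanmard and Mehrabi \cite{djm} for sparse models. We know of no earlier matching bounds for general constraint sets or general losses.

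Feeding a running estimate back into the covariates in order to mislead the statistician is an idea we take from \cite{lw,lattimore,kdlmw}. Our use of the posterior mean is a form of the innovations principle \cite{kailath}. The new points are that the prior may be an arbitrary packing, and that the smallest eigenvalue of the resulting Gram matrix can be bounded below by the entropy of that packing. The upper bounds rest on the classical method of least squares over a net.

\subsection{Organization}

Section \ref{sec:main} deals with arbitrary sets and losses. Section \ref{sec:convex} gives the exact rate under convex constraints. Examples are worked out in Section \ref{sec:examples}, and Section \ref{sec:discussion} lists what remains open.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $B(\theta,\eps)$ for the closed Euclidean ball, and $\|v\|_Q^2=v^\top Qv$. A $\delta$-packing is a set whose points are at pairwise distances greater than $\delta$, and $M(\delta,S)$ is the largest size of a $\delta$-packing of $S$. A packing that is maximal under inclusion is also a $\delta$-cover. For a ball of radius $\eps$ in $\RR^m$ we use the volume bounds $(\eps/\delta)^m\le M\le(1+2\eps/\delta)^m$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $\lesssim,\gtrsim,\asymp$ hide absolute constants unless stated otherwise. Logarithms are natural. Two constants are fixed throughout: $A=24000$ and $C_0=128A$.

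\section{Main Results}\label{sec:main}

In this section $K\subset\RR^n$ is any nonempty set, and the target is $f(\mu)$, where $f$ is any map from $K$ to a metric space with metric $d$. An estimator is a function of the observed pairs $(x_i,Y_i)$. The \emph{minimax radius} is
\[
r(\lambda,\Lambda)=\inf\big\{r:\ \text{some }\hat f\text{ has }\PP\big(d(\hat f,f(\mu))\le r\big)\ge 2/3\text{ in every admissible experiment}\big\}.
\]
Testing is included, by taking $f$ to be an indicator.

\begin{definition}[Critical Balls]
A ball $B(\theta,\eps)$ with $\theta\in K$ is \emph{$(\lambda,\Lambda)$-critical} if
\[
\lambda\eps^2\le 1+\log M\big(\eps\sqrt{\lambda/\Lambda},\,B(\theta,\eps)\cap K\big).
\]
We let $\Omega(\lambda,\Lambda)$ be the supremum, over these balls, of the $d$-diameter of $f(B(\theta,\eps)\cap K)$.
\end{definition}

\subsection{Lower Bound}

Given a design rule, let $\PP_\mu$ be the law of the data under i.i.d.\ $N(0,1)$ noise. For a finite set $S$ let $\PP_S=|S|^{-1}\sum_{\theta\in S}\PP_\theta$.

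\begin{lemma}\label{lem:test}
Let $\mu_0\in K$, and let $S\subset K$ be finite with $d(f(\mu_0),f(\theta))\ge\Delta$ for all $\theta\in S$. If $\TV(\PP_{\mu_0},\PP_S)\le1/4$ for some admissible design, then $r(\lambda,\Lambda)\ge\Delta/2$. In particular, $r(\lambda,\Lambda)\ge d(f(\mu_0),f(\mu_1))/2$ whenever $\mu_0,\mu_1\in K$ satisfy $\lambda\|\mu_0-\mu_1\|^2\le1/4$.
\end{lemma}

\begin{proof}
If $\hat f$ achieves a radius $r<\Delta/2$, the event $d(\hat f,f(\mu_0))\le r$ has probability at least $2/3$ under $\PP_{\mu_0}$ and at most $1/3$ under $\PP_S$. This contradicts the bound on total variation. For the last claim take $x_i=\sqrt\lambda e_i$, $i\in[n]$. The Kullback--Leibler divergence is then at most $1/8$, and Pinsker's inequality applies.
\end{proof}

For nonzero vectors $a,b$, let $s(a,b)$ be the sine of the angle between the lines $\RR a$ and $\RR b$. It equals the operator norm of the difference of the orthogonal projections onto these lines, so it obeys the triangle inequality. Also $\dist(a,\RR b)=\|a\|s(a,b)$. Consequently, if a line through the origin passes within distance $\delta$ of two nonzero points $\theta,\theta'$, then
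\begin{equation}\label{tube}
\dist(\theta',\RR\theta)\le\delta\big(1+\|\theta'\|/\|\theta\|\big).
\end{equation}

\begin{lemma}[Hiding a Packing]\label{lem:hide}
Let $\mu_0\in\RR^n$, let $S\subset B(\mu_0,R)$ be finite, and put $H=\log|S|$. Suppose that no line through $\mu_0$ passes within distance $\delta$ of two points of $S$, and that
\begin{equation}\label{hidecond}
H\ge A,\qquad \lambda R^2\le H/A,\qquad \Lambda\delta^2\ge AH.
\end{equation}
Then there is a deterministic design rule which satisfies \eqref{gram} for every realization of the data, and for which $\TV(\PP_{\mu_0},\PP_S)\le1/10$.
\end{lemma}

\begin{proof}
Replacing $Y_i$ by $Y_i-\ip{x_i}{\mu_0}$, we may assume that $\mu_0=0$. The condition on lines implies that $0\notin S$ and $\delta<R$. Hence $\Lambda R^2\ge1$ and $\Lambda\ge2\lambda$.

Put $T=\lceil25\Lambda^2R^4\rceil$ and $\eta=\Lambda/(4T)$, so that $\eta R^2\le1$. The data are collected in batches of $n$ observations, $y_t=X_t\mu+g_t$ with $g_t\sim N(0,\II)$. Let $\pi_{t-1}$ be the posterior after $t-1$ batches for the uniform prior on $S$, and let $m_{t-1}$ be its mean. These are fixed functions of the past data. Let $p_t=m_{t-1}/\|m_{t-1}\|$, or $p_t=e_1$ if $m_{t-1}=0$, and choose
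\[
X_t=\sqrt\eta\,(\II-p_tp_t^\top),\qquad t=1,\dots,2T.
\]
Thus we measure every direction except that of the current posterior mean. Write
\[
Q_1=\sum_{t\le T}X_t^\top X_t,\qquad Q_2=\sum_{T<t\le2T}X_t^\top X_t,\qquad G=\{Q_1+Q_2\succeq\lambda\II\}.
\]
In one last batch use the matrix $0$ on $G$, and $\sqrt\lambda\,\II$ on $G^c$. Since $Q_1+Q_2\preceq(\Lambda/2)\II$, condition \eqref{gram} always holds. In Steps 1--4, $\theta$ is uniform on $S$ and the data are drawn from $\PP_\theta$.

\emph{Step 1: the first $2T$ batches look like noise.} Let $k_t$ be the expected Kullback--Leibler divergence of the law of $y_t$ given the past from $N(0,\II)$. This law is the mixture of $N(X_t\theta,\II)$ over $\theta\sim\pi_{t-1}$. Bounding by the $\chi^2$ divergence and using $e^x\le1+x+x^2$ for $|x|\le1$, we get
\[
k_t\le\EE\iint\big(e^{\ip{X_t\theta}{X_t\theta'}}-1\big)\,d\pi_{t-1}(\theta)\,d\pi_{t-1}(\theta')\le\EE\|X_tm_{t-1}\|^2+\eta^2R^4=\eta^2R^4.
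\]
Hence $\sum_tk_t\le\Lambda^2R^4/(8T)\le1/200$. By the chain rule and Pinsker's inequality, the laws of $(y_1,\dots,y_{2T})$ under $\PP_S$ and $\PP_0$ are within $1/20$ in total variation.

\emph{Step 2: the first $T$ batches identify $\theta$ within $S$.} For every $t$,
\[
\tfrac12\EE\|X_t\theta\|^2=I(\theta;y_t\mid y_1,\dots,y_{t-1})+k_t .
\]
Writing $\mathsf H$ for Shannon entropy and summing over $t$,
\begin{equation}\label{info}
\EE\|\theta\|_{Q_1}^2\le2H+\tfrac1{100}\le3H,\qquad
\EE\|\theta\|_{Q_2}^2\le2\,\mathsf H(\theta\mid y_1,\dots,y_T)+\tfrac1{100}.
\end{equation}
Now $Q_1=(\Lambda/4)\II-\eta\sum_{t\le T}p_tp_t^\top$, and the subtracted matrix has trace $\Lambda/4$. So all eigenvalues of $Q_1$ other than the smallest are at least $\Lambda/8$. If $v_1$ is an eigenvector for the smallest one, then $\|\theta\|_{Q_1}^2\ge(\Lambda/8)\dist(\theta,\RR v_1)^2$. Markov's inequality gives
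\[
\PP\big(\dist(\theta,\RR v_1)>\delta\big)\le\frac{24H}{\Lambda\delta^2}\le\gamma:=10^{-3}.
\]
Let $\hat\theta$ be the unique point of $S$ within $\delta$ of $\RR v_1$ if there is one, and a fixed point of $S$ otherwise. It is a function of $y_1,\dots,y_T$, and $\PP(\hat\theta\ne\theta)\le\gamma$. By Fano's inequality, $\mathsf H(\theta\mid y_1,\dots,y_T)\le\log2+\gamma H$. As $\gamma H\ge24$, \eqref{info} gives $\EE\|\theta\|^2_{Q_2}\le3\gamma H$. Therefore
\begin{equation}\label{second}
\PP\big(\|\theta\|_{Q_2}^2>H/8\big)\le24\gamma .
\end{equation}

\emph{Step 3: identification requires energy.} Let $q=\|\theta\|_{Q_1}^2$ and $Z=\sum_{t\le T}\ip{X_t\theta}{g_t}$. The log-likelihood ratio of $\PP_\theta$ to $\PP_0$ on the first $T$ batches is $L=Z+q/2$. Changing the measure,
\[
\PP(\hat\theta=\theta,\ L\le3H/4)\le\frac{e^{3H/4}}{|S|}\sum_{\theta'\in S}\PP_0(\hat\theta=\theta')=e^{-H/4}.
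\]
If $L>3H/4$ and $q\le H/2$, then $Z-q/2=L-q>H/4$. This has probability at most $e^{-H/4}$, because $\EE e^{Z-q/2}=1$. Thus
\begin{equation}\label{first}
\PP\big(\|\theta\|_{Q_1}^2\le H/2\big)\le\gamma+2e^{-H/4}.
\end{equation}

\emph{Step 4: every direction has been measured.} Let $v$ be a unit vector. For nonzero $a$ we have $\|X_ta\|=\sqrt\eta\,\|a\|\,s(a,p_t)$, and for $t\le T$,
\[
s(\theta,p_t)\le s(\theta,p_{t+T})+s(p_{t+T},v)+s(v,p_t).
\]
Minkowski's inequality over $t\le T$ now gives
\[
\|\theta\|_{Q_1}\le\|\theta\|_{Q_2}+R\big(\|v\|_{Q_2}+\|v\|_{Q_1}\big)\le\|\theta\|_{Q_2}+\sqrt2\,R\,\|v\|_{Q_1+Q_2}.
\]
Outside the events in \eqref{second} and \eqref{first} we have $\|\theta\|_{Q_1}-\|\theta\|_{Q_2}\ge\sqrt{H/8}$. Then $\|v\|^2_{Q_1+Q_2}\ge H/(16R^2)\ge\lambda$ for all unit vectors $v$ at once. Hence $\PP_S(G^c)\le25\gamma+2e^{-H/4}\le1/20$.

The event $G$ is determined by the first $2T$ batches, and on $G$ the last batch is pure noise. So for every event $E$,
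\[
\PP_S(E)-\PP_0(E)\le\PP_S(G^c)+\PP_S(E\cap G)-\PP_0(E\cap G)\le\tfrac1{20}+\tfrac1{20}.\qedhere
\]
\end{proof}

The design uses $N\lesssim n\Lambda^2R^4$ observations. Since the point $\mu_0$ is arbitrary, the lemma gives a lower bound for every loss.

\begin{proposition}\label{prop:lower}
Let $C\ge C_0$, and let $B(\theta,\eps)$ be $(C\lambda,\Lambda/C_0)$-critical. If $\lambda\eps^2\le1/16$ or $C\lambda\eps^2\ge\log\kappa$, then
\[
d(f(\mu_0),f(\mu_1))\le4\,r(\lambda,\Lambda)\qquad\text{for all }\mu_0,\mu_1\in B(\theta,\eps)\cap K.
\]
\end{proposition}

\begin{proof}
If $\lambda\eps^2\le1/16$, use the last claim of Lemma \ref{lem:test}. Otherwise $k:=C\lambda\eps^2$ satisfies $k\ge8A\vee\log\kappa$. Put $\delta_0=\sqrt{C_0k/\Lambda}$ and $\delta=\delta_0/8$. By criticality, $B(\theta,\eps)\cap K$ has a $\delta_0$-packing with at least $e^{k-1}$ points. For each of them, its image under $f$ is at distance at least $\Delta:=d(f(\mu_0),f(\mu_1))/2$ from $f(\mu_0)$ or from $f(\mu_1)$. We may assume that $\mu_0$ serves for at least half of the points, and we keep only those.

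Two points of the packing that lie within $2\delta$ of a line have projections onto that line more than $\delta_0/2$ apart. So at most $1+4\eps/\delta_0\le5\sqrt\kappa$ points lie within $2\delta$ of any given line. Select the remaining point farthest from $\mu_0$, discard all others within $2\delta$ of the line joining it to $\mu_0$, and repeat. This selects at least
\[
e^{k-1}/(10\sqrt\kappa)\ge e^{k/4}
\]
points. By \eqref{tube}, no line through $\mu_0$ passes within $\delta$ of two of them.

Let $S$ consist of $\lceil e^{k/8}\rceil$ selected points, so that $k/8\le H\le k/4$. Take $R=2\eps$. Then $H\ge A$, $\lambda R^2=4k/C\le H/A$ and $\Lambda\delta^2=2Ak\ge AH$. Lemmas \ref{lem:hide} and \ref{lem:test} give $r(\lambda,\Lambda)\ge\Delta/2$.
\end{proof}

\subsection{Upper Bound}

Let $\cN\subset\RR^n$ be a nonempty set with finitely many points in each bounded set. The least squares estimator over $\cN$ minimizes $\sum_i(Y_i-\ip{x_i}{\nu})^2$ over $\nu\in\cN$, with ties broken by a fixed enumeration. The minimum is attained because $Q\succeq\lambda\II$, and the estimator is measurable because $\cN$ is countable.

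\begin{lemma}\label{lem:ls}
Fix $\mu$, a point $\mu^\circ\in\cN$, and weights $w:\cN\to[0,\infty]$ with $\sum_\nu e^{-w(\nu)}\le1$. For every $t>0$, with probability at least $1-2e^{-t}$, the least squares estimator over $\cN$ satisfies
\[
\lambda\|\hat\mu-\mu\|^2\le4\|\mu^\circ-\mu\|_Q^2+8w(\hat\mu)+12t .
\]
\end{lemma}

\begin{proof}
Let $Z(v)=\sum_i\xi_i\ip{x_i}{v}$. The estimator minimizes $F(\nu)=\|\nu-\mu\|_Q^2-2Z(\nu-\mu)$. For fixed $a$ and $v$, the noise assumption gives $\EE\exp(aZ(v)-a^2\|v\|_Q^2/2)\le1$. Take $a=1/2$ and use a union bound. With probability at least $1-e^{-t}$,
\[
F(\nu)\ge\tfrac12\|\nu-\mu\|_Q^2-4(w(\nu)+t)\qquad\text{for all }\nu\in\cN.
\]
Take $a=-1$. With probability at least $1-e^{-t}$, $F(\mu^\circ)\le2\|\mu^\circ-\mu\|_Q^2+2t$. The claim follows from $F(\hat\mu)\le F(\mu^\circ)$ and $Q\succeq\lambda\II$.
\end{proof}

To handle all losses at once, we use a net whose mesh varies with the local complexity of $K$.

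\begin{proposition}\label{prop:upper}
There is an estimator $\hat\mu\in K$, depending only on $K,\lambda,\Lambda$, such that in every admissible experiment $\hat\mu$ and $\mu$ lie in a common $(\lambda/300,\Lambda)$-critical ball with probability at least $2/3$.
\end{proposition}

\begin{proof}
Put $\lambda'=\lambda/300$, $c=\sqrt{\Lambda/\lambda'}\ge4$ and $\eps_j=2^j/\sqrt{\lambda'}$. In this proof, critical means $(\lambda',\Lambda)$-critical. The \emph{level} of $\theta\in K$ is the largest $j\ge0$ for which $B(\theta,\eps_j)$ is critical. The ball $B(\theta,\eps_0)$ is always critical, and the volume bound shows that the levels are uniformly bounded. Let $K_j$ be the set of points of level $j$, and let $\cN_j$ be a maximal $(\eps_{j+1}/c)$-packing of $K_j$. We take $\hat\mu$ to be least squares over $\cN=\bigcup_j\cN_j$.

We claim that for $m>j$, any subset of $K_j$ of diameter at most $\eps_m$ contains at most $\exp(4^{j+1}+\dots+4^m)$ points of $\cN_j$. Such a subset, if nonempty, lies in $B(\theta,\eps_m)$ for some $\theta\in K_j$. This ball is not critical, so $M(\eps_m/c,B(\theta,\eps_m)\cap K)\le e^{4^m}$. This proves the claim for $m=j+1$. For larger $m$ it splits the subset into at most $e^{4^m}$ pieces of diameter at most $2\eps_m/c\le\eps_{m-1}$, and the claim follows by induction.

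Let $\mu$ have level $i$, and choose $\mu^\circ\in\cN_i$ within $\eps_{i+1}/c$ of $\mu$. Then $\|\mu^\circ-\mu\|_Q^2\le4^{i+1}$. Call $\nu\in\cN_j$ \emph{bad} if $\|\nu-\mu\|>\eps_{i\vee j}$. For a bad point define $l>i\vee j$ by $\eps_{l-1}<\|\nu-\mu\|\le\eps_l$. By the claim with $m=l+1$, the number of bad points with a given $l$ is at most
\[
l\exp(4^{l+2}/3)\le\exp(6\cdot4^l).
\]
We may therefore use Lemma \ref{lem:ls} with $w=7\cdot4^l$ on bad points, $w=\infty$ on the others, and $t=2$. On the event of the lemma, which has probability at least $1-2e^{-2}>2/3$, a bad $\hat\mu$ would satisfy
\[
75\cdot4^l=\lambda\eps_{l-1}^2<4\cdot4^{i+1}+56\cdot4^l+24\le66\cdot4^l .
\]
So $\hat\mu$ is not bad. If $j$ is its level, both $\mu$ and $\hat\mu$ lie in the critical ball of radius $\eps_{i\vee j}$ centered at whichever of them has the larger level.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} together give our first main result.

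\begin{theorem}\label{thm:general}
For every set $K$, every target $f$, every metric $d$ and all $0<\lambda\le\Lambda$,
\[
\tfrac14\,\Omega(C\lambda,\Lambda/C_0)\ \le\ r(\lambda,\Lambda)\ \le\ \Omega(\lambda/300,\Lambda),\qquad C=C_0\vee16\log\kappa .
\]
The lower bound also holds with $C=C_0$, provided the balls with $1/16<\lambda\eps^2<(\log\kappa)/C_0$ are left out of the supremum. The upper bound is attained by $f(\hat\mu)$, where $\hat\mu$ does not depend on $f$ or $d$.
\end{theorem}

\begin{remark}
Some exception is necessary when $\kappa$ is large. If $K$ is a line, critical balls reach $\lambda\eps^2\asymp\log\kappa$, whereas Theorem \ref{thm:convex} below shows that the risk is of order $1/\lambda$. The cause is visible in Lemma \ref{lem:hide}: only the directions of the points of $S$, as seen from $\mu_0$, contribute to the entropy.
\end{remark}

\section{Convex Constraints}\label{sec:convex}

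Now let $K$ be convex with diameter $D\in(0,\infty]$, and let $\nb{\cdot}$ be any seminorm on $\RR^n$. We study
\[
\mathfrak M=\inf_{\hat\mu}\ \sup\ \EE\nb{\hat\mu-\mu}^2,
\]
where the supremum runs over admissible experiments. The modulus of continuity is
\[
\omega(\eps)=\sup\{\nb{\mu-\nu}:\ \mu,\nu\in K,\ \|\mu-\nu\|\le\eps\}.
\]
By convexity, $\omega(t\eps)\ge t\omega(\eps)$ for $0<t\le1$. The modulus does not change when $K$ is replaced by its closure.

The exception in Theorem \ref{thm:general} disappears once a longest direction of $K$ is removed. If $D<\infty$, let $u$ be a unit vector parallel to a segment in $K$ of length at least $D/2$. If $D=\infty$, let $u$ be the unit direction of a ray in $K$; such a ray exists by \cite[Section 8]{rock}. Let $K^\perp$ be the orthogonal projection of $K$ onto $u^\perp$, and define
\[
\Ml(\rho,\delta)=\sup_{z\in K^\perp}M\big(\delta,B(z,\rho)\cap K^\perp\big),
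\]
\begin{equation}\label{epsstar}
\eps^*=\sup\big\{\eps:\ \lambda\eps^2\le1+\log\Ml(\eps,\eps/\sqrt\kappa)\big\}.
\end{equation}

\begin{theorem}\label{thm:convex}
There is an absolute constant $\kappa_0$ such that, for every convex set $K$, every seminorm and every $\kappa\ge\kappa_0$,
\[
\mathfrak M\asymp\omega(\eps^*)^2 .
\]
One estimator attains this rate for all seminorms. For the Euclidean norm the rate is $\eps^{*2}\wedge D^2$.
\end{theorem}

The proof uses two elementary facts:
\begin{align}
\Ml(\rho,\delta)&\le\Ml(t\rho,t\delta)\qquad\text{for }0<t\le1,\label{scale}\\
\Ml(\rho,\delta)&\le\Ml(\rho,\rho')\,\Ml(\rho',\delta)\qquad\text{for }\rho'>0.\label{submult}
\end{align}
For \eqref{scale}, contract a packing towards the center of its ball. For \eqref{submult}, cover the ball using a maximal $\rho'$-packing. By \eqref{scale}, the inequality in \eqref{epsstar} holds for $\eps<\eps^*$ and fails for $\eps>\eps^*$. Also $\lambda^{-1/2}\le\eps^*<\infty$.

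\subsection{Lower Bound}

Fix the constants
\[
\tau=\frac1{240^2A},\qquad\beta=\sqrt{\tau/A},\qquad\kappa_0=\beta^{-4}.
\]
Let $\eps=(\eps^*/2)\wedge D$, so that $\omega(\eps)\ge\omega(\eps^*)/2$. Put $k=\lambda\eps^2$ and $\delta=\eps/\sqrt\kappa$; note that $\Lambda\delta^2=k$. Take $a,b\in K$ with $\|a-b\|\le\eps$, and let $h=a-b$. Let $r$ be the minimax radius for estimating $\mu$ in the seminorm. Since $\mathfrak M\ge r^2/3$, it suffices to show that $r\gtrsim\nb h$.

If $k<2A/\tau$, apply the last claim of Lemma \ref{lem:test} to $b$ and $b+th$, with $t=\sqrt{\tau/(8A)}$. From now on assume that $k\ge2A/\tau$.

\emph{A packing in a smaller ball.} Let $\rho=\beta\eps$. Since $\kappa\ge\kappa_0$ we have $\beta\rho\ge\delta$. By \eqref{submult} and \eqref{scale},
\[
e^{k-1}\le\Ml(\eps,\delta)\le\Ml(\eps,\rho)\,\Ml(\rho,\delta)\le\Ml(\rho,\beta\rho)\,\Ml(\rho,\delta)\le\Ml(\rho,\delta)^2 .
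\]
So there are $z_0\in K^\perp$ and a $\delta$-packing $V$ of $B(z_0,\rho)\cap K^\perp$ with $\log|V|\ge(k-1)/2$.

\emph{Placing it in $K$.} For $z\in V\cup\{z_0\}$ choose $\nu_z\in K$ with projection $z$, and put $s_z=-\ip{\nu_z-\nu_{z_0}}{u}/4$. There is a point $a_0\in K$ such that $K$ contains all the points $a_0+s_zu$, as well as $a_0+\rho u/4$. If $D<\infty$ take the midpoint of the segment defining $u$, noting that $|s_z|\le D/4$ and $\rho\le D$. If $D=\infty$ take a point far along the ray. Define
\[
c_0=\tfrac18\nu_{z_0}+\tfrac12a_0+\tfrac38b,\qquad
\theta_z=\tfrac18\nu_z+\tfrac12(a_0+s_zu)+\tfrac38b=c_0+\tfrac18(z-z_0),
\]
\[
\mu_0=c_0+\tfrac{\rho}{8}u,\qquad\mu_1=\mu_0+\tfrac{\beta}{16}h .
\]
All these points are convex combinations of points of $K$. For $\mu_0$, replace $a_0$ by $a_0+\rho u/4$ in the formula for $c_0$. For $\mu_1$, also replace $b$ by $b+\beta h/6$.

The points $\theta_z$, $z\in V$, form a $(\delta/8)$-packing inside the hyperplane $c_0+u^\perp$. For $i\in\{0,1\}$, the point $\mu_i$ is at distance at least $\rho/16$ from this hyperplane, and within $R:=5\rho/16$ of every $\theta_z$.

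\emph{Checking the condition on lines.} The unit direction $e$ of the line joining $\mu_i$ to $\theta_z$ satisfies $|\ip eu|\ge1/5$. For $z'\ne z$ the vector $\theta_{z'}-\theta_z$ is orthogonal to $u$. Hence the distance from $\theta_{z'}$ to that line is at least $\|\theta_{z'}-\theta_z\|/5>\delta/40$. If some line through $\mu_i$ passed within $\delta':=\delta/240$ of both $\theta_z$ and $\theta_{z'}$, then by \eqref{tube} this distance would be at most $6\delta'=\delta/40$. So no such line exists.

\emph{Conclusion.} For one of the two values of $i$, at least half of the points $\theta_z$ satisfy
\[
\nb{\theta_z-\mu_i}\ge\tfrac12\nb{\mu_1-\mu_0}=\beta\nb h/32.
\]
Let $S$ consist of $\lceil e^{\tau k/2}\rceil$ of these points, so that $\tau k/2\le H\le\tau k$. Then
\[
H\ge A,\qquad\lambda R^2\le\beta^2k/9\le H/A,\qquad\Lambda\delta'^2=A\tau k\ge AH.
\]
Lemmas \ref{lem:hide} and \ref{lem:test} give $r\ge\beta\nb h/64$. \qed

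\subsection{Upper Bound}

Now let $\eps=2\eps^*$, $k=\lambda\eps^2\ge1$ and $\delta=\eps/\sqrt\kappa\le\eps/2$. Then $\Ml(\eps,\delta)\le e^k$. It suffices to find an estimator with $\EE\|\hat\mu-\mu\|^2\lesssim\eps^2$. Indeed, projecting it onto the closure of $K$ does not increase the Euclidean error, and after this projection
\[
\nb{\hat\mu-\mu}\le\omega(\eps)\big(1\vee\|\hat\mu-\mu\|/\eps\big),\qquad\omega(\eps)\le2\omega(\eps^*).
\]

By \eqref{scale}, $\Ml(2^l\eps,2^{l-1}\eps)\le\Ml(\eps,\eps/2)\le e^k$ for $l\ge1$. Hence \eqref{submult} gives
\begin{equation}\label{shells}
\Ml(2^l\eps,\delta)\le e^{k(l+1)},\qquad l\ge0 .
\end{equation}
Let $W=\eps\wedge\diam K^\perp$. The set $K^\perp$ contains a segment of length $W/2$, so $W/(2\delta)\le\Ml(\eps,\delta)\le e^k$. Define
\[
\Lambda_0=\lambda\vee\frac{\Lambda W^2}{\eps^2},\qquad
\delta_u=\sqrt{k/\Lambda_0}=\frac{\eps}{1\vee(W/\delta)}\ge\frac{\eps e^{-k}}2,\qquad
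E=\{\|u\|_Q^2\le\Lambda_0\}.
\]
The event $E$ is observable. We use one estimator on $E$ and another on $E^c$.

\emph{The estimator on $E$.} Let $\cN^\perp$ be a maximal $\delta$-packing of $K^\perp$, and use least squares over
\[
\cN=\{z+j\delta_uu:\ z\in\cN^\perp,\ j\in\mathbb Z\}.
\]
Rounding the two components of $\mu$ gives a point $\mu^\circ\in\cN$ such that, on $E$,
\[
\|\mu^\circ-\mu\|_Q\le\sqrt\Lambda\,\delta+\sqrt{\Lambda_0}\,\delta_u=2\sqrt k.
\]
By \eqref{shells}, the ball $B(\mu,2^l\eps)$ contains at most $e^{k(l+1)}2^{l+3}e^k\le e^{5k(l+1)}$ points of $\cN$. So Lemma \ref{lem:ls} applies with $w(\nu)=6k(l+1)$, where $l\ge0$ is the least integer with $\|\nu-\mu\|\le2^l\eps$. Put $x=\|\hat\mu-\mu\|/\eps$. The index $l$ of $\hat\mu$ satisfies $l+1\le2+x$. Thus on $E$, outside an event of probability $2e^{-t}$,
\[
kx^2\le16k+48k(2+x)+12t,
\]
which implies $x^2\lesssim1+t$. Integrating over $t$ gives $\EE\big[\|\hat\mu-\mu\|^2\mathbf 1_E\big]\lesssim\eps^2$.

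\emph{The estimator on $E^c$.} If $W=\eps$, then $\Lambda_0=\Lambda$ and $E^c$ is a null event. So we may assume that $\diam K^\perp=W<\eps$. Fix $z_0\in K^\perp$, and write $\mu=z+su$ with $z\in K^\perp$. Define $a_i$ recursively as the largest number in $[0,1]$ for which $\sum_{j\le i}a_j\ip{x_j}u^2\le\Lambda_0$. These weights are predictable, and on $E^c$ the full sum equals $\Lambda_0$. Put
\[
\hat\mu=z_0+\hat su,\qquad\hat s=\frac1{\Lambda_0}\sum_ia_i\ip{x_i}u\big(Y_i-\ip{x_i}{z_0}\big).
\]
On $E^c$,
\[
\hat s-s=\frac1{\Lambda_0}\sum_ia_i\ip{x_i}u\ip{x_i}{z-z_0}+\frac1{\Lambda_0}\sum_ia_i\ip{x_i}u\,\xi_i .
\]
By the Cauchy--Schwarz inequality, the first term is at most $W\sqrt{\Lambda/\Lambda_0}\le\eps$ in absolute value. The second is a martingale with second moment at most $1/\Lambda_0\le\eps^2$. Since $\|z-z_0\|\le\eps$, we obtain $\EE\big[\|\hat\mu-\mu\|^2\mathbf 1_{E^c}\big]\lesssim\eps^2$. This completes the proof of Theorem \ref{thm:convex}. \qed

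\section{Examples}\label{sec:examples}

In the first three examples we assume that $\kappa\ge\kappa_0$ and take $u=e_1$. It is convenient to write \eqref{epsstar} as
\begin{equation}\label{deltastar}
\lambda\eps^{*2}=\Lambda\delta^{*2},\qquad\delta^*=\sup\{\delta:\ \Lambda\delta^2\le1+\log\Ml(\sqrt\kappa\,\delta,\delta)\}.
\end{equation}

\subsection{No Constraint}

For $K=\RR^n$ with $n\ge2$, the volume bounds give $\log\Ml(\eps,\eps/\sqrt\kappa)\asymp n\log\kappa$. The minimax risk is therefore of order $n\log(\kappa)/\lambda$, for the whole vector and also for one coordinate. This is a counterpart of the lower bound in \cite{kdlmw}, stated in terms of the condition number. The factor $n$ is present even when $\kappa$ is bounded.

\subsection{Sobolev Ellipsoids}

Let $K=\{\mu:\sum_jj^{2\alpha}\mu_j^2\le1\}$ with $\alpha>1/2$. Constants in this example may depend on $\alpha$.

\begin{corollary}
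If $1\le\Lambda<n^{2\alpha+1}$, the minimax risk for estimating $\mu$ in squared Euclidean loss, and that for estimating $\mu_1$, are both of order $\big(\Lambda^{1/(2\alpha+1)}/\lambda\big)\wedge1$.
\end{corollary}

\begin{proof}
The classical bound $\log M(\delta,K^\perp)\lesssim\delta^{-1/\alpha}$ (see \cite[Chapter 5]{wainwright}) gives $\Lambda\delta^{*2}\lesssim\Lambda^{1/(2\alpha+1)}$. Conversely, let $m=\lfloor\Lambda^{1/(2\alpha+1)}\rfloor$ and $\delta=cm^{-\alpha}$, with $c$ small. Then $K^\perp$ contains an $m$-dimensional ball of radius $2\delta$ about the origin. Hence $\log\Ml(\sqrt\kappa\delta,\delta)\ge m\log2\ge\Lambda\delta^2$, and $\Lambda\delta^{*2}\gtrsim m$. For both losses $\omega(\eps)=\eps\wedge2$.
\end{proof}

So consistency uniformly in $n$ is possible if and only if $\Lambda=o(\lambda^{2\alpha+1})$. This is the nonparametric analogue of the Lai--Wei condition, and its necessity holds for all estimators.

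\subsection{The $\ell_1$ Ball under $\ell_p$ Loss}

\begin{corollary}
Let $K$ be the unit $\ell_1$ ball, with $n$ large enough and $\log n\le\Lambda\le n$. For $1\le p\le\infty$, the minimax risk under squared $\ell_p$ loss is of order
\[
\Big(\frac{\sqrt{\Lambda\log n}}{\lambda}\wedge1\Big)^{(2-2/p)\wedge1}.
\]
\end{corollary}

\begin{proof}
Maurey's bound $\log M(\delta,K^\perp)\lesssim\delta^{-2}\log n$ gives $\Lambda\delta^{*2}\lesssim\sqrt{\Lambda\log n}$. For the converse take $s=\lceil\sqrt{\Lambda/\log n}\rceil$ and $\delta=cs^{-1/2}$, with $c$ small. The sparse Varshamov--Gilbert lemma (see \cite{rwy}) gives a $\delta$-packing of $s$-sparse vectors of norm $2\delta$ whose log-cardinality is $\gtrsim s\log n$. These vectors lie in $K^\perp$. Hence $\Lambda\delta^{*2}\asymp\sqrt{\Lambda\log n}$. Finally, $\omega(\eps)\asymp(\eps\wedge1)^{(2-2/p)\wedge1}$ for $\eps\gtrsim n^{-1/2}$, by H\"older's inequality and by considering vectors whose nonzero entries are equal.
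\end{proof}

For $p=\infty$ and bounded $\kappa$ the rate is $\sqrt{\log(n)/\lambda}\wedge1$. In the sequence model the risk is $O(\log(n)/\lambda)$.

\subsection{Sparse Vectors}

Here the sets are not convex, and we use Theorem \ref{thm:general}. Fix $\kappa$ so large that $\kappa\ge16\,C\,C_0$, where $C=C_0\vee16\log\kappa$. Then the packings in the definition of $\Omega(C\lambda,\Lambda/C_0)$ are taken at scale at most $\eps/4$. Constants in this example may depend on $\kappa$.

\begin{corollary}
Let $1\le s\le n/2$.
\begin{enumerate}
\item[(a)] Over $s$-sparse vectors, $r^2\asymp s\log(en/s)/\lambda$, both for $f(\mu)=\mu$ and for $f(\mu)=\mu_1$.
\item[(b)] The threshold for testing $\mu=0$ against $s$-sparse vectors with $\|\mu\|\ge\rho$ is $\rho^2\asymp s\log(en/s)/\lambda$.
\item[(c)] Suppose that $\mu$ has exactly $s$ nonzero entries, each at least $a$ in absolute value. The threshold for recovering its support is $a^2\asymp(s+\log n)/\lambda$.
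\end{enumerate}
\end{corollary}

\begin{proof}
Counting supports and using the volume bound shows that every critical ball of $s$-sparse vectors has $\lambda\eps^2\lesssim s\log(en/s)$. The $s$-sparse vectors of norm $\eps$ contain an $(\eps/4)$-packing with log-cardinality $\gtrsim s\log(en/s)$, by the sparse Varshamov--Gilbert lemma. So $B(0,\eps)$ is critical when $\lambda\eps^2$ is at most a small multiple of $s\log(en/s)$. This proves (a). It also proves (b), with $K$ the union of the two hypotheses: a ball meeting both has radius at least $\rho/2$, and $B(0,\rho)$ meets both.

For (c), let $f(\mu)$ be the support, with the discrete metric. A ball centered in $K$ that contains two different supports has $\eps\ge a$, and it contains at most $(n+1)^{\eps^2/a^2}$ supports. Its entropy at scale $\eps/\sqrt{300\kappa}$ is thus $\lesssim(\eps^2/a^2)(s+\log n)$. So it is not critical once $\lambda a^2$ exceeds a large multiple of $s+\log n$.

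Conversely, let $\theta=(2a,\dots,2a,a,0,\dots,0)$ have $s$ nonzero entries. Add a vector of norm at most $a$ to its first $s-1$ coordinates, and move the entry $a$ to any of the last $n-s+1$ positions. The result stays in $B(\theta,2a)\cap K$. Hence $M(a/2,B(\theta,2a)\cap K)\ge2^{s-1}(n-s+1)$. This ball contains different supports, and it is critical when $\lambda a^2$ is at most a small multiple of $s+\log n$.
\end{proof}

In the sequence model, one coordinate can be estimated with squared error $1/\lambda$, detection is possible once $\rho^2\gtrsim\sqrt n/\lambda$ (see \cite{baraud}), and $a^2\gtrsim\log(n)/\lambda$ suffices for support recovery. None of these guarantees survives adaptive collection, even with a bounded condition number.

\section{Discussion}\label{sec:discussion}

We have shown that for adaptively collected data, the local entropy at resolution $1/\sqrt\kappa$ determines the minimax rate for arbitrary constraints and losses. Several questions remain.

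Theorem \ref{thm:convex} needs $\kappa\ge\kappa_0$, and we made no attempt to reduce $\kappa_0$. Its conclusion is false at $\kappa=1$, as the estimation of one coordinate in $K=\RR^n$ shows. In particular, our results do not answer the question in \cite{neykov} about $\ell_p$ losses for the fixed design. It would be interesting to describe the transition as $\kappa$ decreases to $1$. For nonconvex sets and unbounded $\kappa$, the balls with $\lambda\eps^2\lesssim\log\kappa$ call for a finer notion of entropy.

The least favorable design uses many weak measurements in arbitrary directions. Better rates may be possible when the covariates are restricted, for instance to coordinate vectors as in multi-armed bandits. Finally, our estimators require knowledge of $\lambda$ and $\Lambda$, and they are not computationally tractable for a general set $K$.

\end{document}
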